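\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bDelta}{\mathbf{\Delta}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\add}{add}
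\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\title[Binary forms and semi-invariants]{Binary forms and
semi-invariants for concealed-canonical algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bobi\'nski's presentation of the rings of
semi-invariants for regular modules over concealed-canonical algebras.
The relations come from one binary form, and evaluating this form on
explicit modules shows that there are no others.
\end{abstract}

\maketitle

We work over an algebraically closed field $\Bbbk$ of arbitrary
characteristic and write $\bbP^1$ for the projective line over $\Bbbk$.
The set $\bbN$ of natural numbers contains $0$, and $[i, j]$ stands for
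the set of integers $l$ with $i \leq l \leq j$. For functions $f$ and
$g$, the notation $f \doteq g$ means that $f$ is a non-zero scalar
multiple of $g$.

\section*{Introduction}

The concealed-canonical algebras of Lenzing and Meltzer~\cite{LM} are
the endomorphism algebras of tilting bundles on weighted projective
lines. Ringel's canonical algebras~\cite{R84} and the path algebras of
Euclidean quivers without oriented cycles are examples. The module
category of such an algebra contains a separating family of
tubes~\cite{LP}, and direct sums of modules from this family are called
regular.

Rings of semi-invariants for regular dimension vectors were determined
for Euclidean quivers by Skowro\'nski and Weyman~\cite{SW00}, and for
canonical algebras by Skowro\'nski and Weyman~\cite{SW99} and by Domokos
and Lenzing~\cite{DL00, DL02}. Other proofs for Euclidean quivers are due
to Shmelkin~\cite{Sh}, who uses results of Luna, and to Di
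Trapano~\cite{DT}, who computes the weight spaces by reciprocity and by
counting subrepresentations. Bobi\'nski~\cite{B} obtained a presentation
for all concealed-canonical algebras, and we know of no other proof in
this generality. His argument uses Ringel's description of ext-minimal
modules and the irreducibility of the set of regular modules. It
constructs a morphism from a variety of Kronecker modules, transports the
known semi-invariants of the Kronecker quiver along it, and ends with a
comparison of dimensions of weight spaces.

Our aim is to prove Bobi\'nski's theorem (Theorem~\ref{theorem main})
without any of these steps. Let $\bd$ be a regular dimension vector and
$p > 0$ the multiplicity of the homogeneous vector $\bh$ in $\bd$. Each
tube contributes a determinantal semi-invariant of weight
$\langle \bh, - \rangle$. A block matrix identity shows that these are
the values of a binary form of degree $p$, which gives the relations.
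Modulo these relations, a relation of a fixed weight is a monomial times
a homogeneous polynomial in the coefficients of the form. We write down
modules at which the monomial does not vanish and the form has $p$
prescribed general zeros. Hence the polynomial is zero.

We rely on two things, both used in~\cite{B} as well: the standard
structure of the module category, and the general theorem that
semi-invariants of quivers are spanned by determinants. No result proved
in~\cite{B} is assumed. Several ideas are borrowed. The reduction to
generators indexed by arcs in the tubes follows~\cite{DT, B}. The module
$W$ in Lemma~\ref{lemma test} comes from the generic decomposition
in~\cite{SW00}, and serves in~\cite{DT, B} to show that the generators
are non-zero. The coefficients of the binary form go back, for Euclidean
quivers, to Ringel~\cite{R80}. Their relation to direct sums of
homogeneous modules is familiar from the description of the moduli spaces
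as projective spaces~\cite{DL02}. Finally, the quotient of determinants
in Proposition~\ref{proposition form} is an instance of Cayley's
determinant of a complex~\cite[Appendix~A]{GKZ}. What we add is the
direct construction of the form in the presence of relations, and the
evaluation argument which replaces the computation of weight spaces.

Sections~\ref{section quivers}, \ref{section tubes} and~\ref{section
semi} recall what we need about quivers, tubes and semi-invariants. In
Section~\ref{section preliminary} we find the test modules and the
generators. The binary form is constructed in Section~\ref{section
Kronecker}, and the theorem is stated and proved in Section~\ref{section
result}.

\section{Quivers and their representations} \label{section quivers}

A bound quiver $\bDelta$ consists of a finite quiver $\Delta$, with
vertex set $\Delta_0$, and a set of relations, which are linear
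combinations of parallel paths of length at least $2$. We always assume
that $\Delta$ has no oriented cycles. Let $\rep \bDelta$ be the category
of finite dimensional representations of $\Delta$ which satisfy the
relations. For $x \in \Delta_0$ let $P (x)$ be the indecomposable
projective representation with $\Hom (P (x), M) = M (x)$. The Euler form
on $\bbZ^{\Delta_0}$ is given by
\[
\langle \bdim M, \bdim N \rangle = \sum_{n \in \bbN} (-1)^n
\dim_\Bbbk \Ext^n (M, N).
\]
It is non-degenerate, because $\langle \bdim P (x), - \rangle$ is the
coordinate function at $x$.

Recall that every map between projective representations is isomorphic
to a direct sum of maps of three kinds: identities, maps $P (x) \to 0$,
and minimal projective presentations of indecomposable representations.

\section{Separating exact subcategories} \label{section tubes}

Let $\calR$ be a class of indecomposable representations of $\bDelta$
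which is stable under the Auslander--Reiten translations $\tau$ and
$\tau^-$, and whose additive closure $\add \calR$ is an exact abelian
subcategory of $\rep \bDelta$. Let $\calP$ consist of the indecomposables
$X$ with $\Hom (X, \calR) \neq 0 = \Hom (\calR, X)$, and $\calQ$ of those
with $\Hom (X, \calR) = 0 \neq \Hom (\calR, X)$. One calls $\calR$ a
sincere separating exact subcategory if each indecomposable lies in
$\calP$, $\calR$ or $\calQ$, the projective ones in $\calP$ and the
injective ones in $\calQ$. By~\cite{LP}, the bound quivers which admit
such an $\calR$ are exactly the concealed-canonical ones. From now on we
fix $\bDelta$ and $\calR$, and call the objects of $\add \calR$ and their
dimension vectors regular. The following facts are standard,
see~\cite{R84, LP}.

We have $\gldim \bDelta \leq 2$, $\pdim X \leq 1$ for
$X \in \calP \cup \calR$, and $\Ext^1 (\calP, \calR) = 0$. Thus
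\begin{equation} \label{eq hom}
\langle \bdim X, \bdim N \rangle = \dim_\Bbbk \Hom (X, N)
\quad \text{for $X \in \calP$ and regular $N$.}
\end{equation}

The class $\calR$ is a disjoint union of tubes $\calR_\lambda$,
$\lambda \in \bbP^1$, with no non-zero maps or extensions between
different tubes. (We specify the labelling of the tubes in
Section~\ref{section Kronecker}.) The category $\add \calR_\lambda$ is
uniserial and has a finite number $r_\lambda$ of simple objects
$R_{\lambda, i}$, where $\tau R_{\lambda, i} = R_{\lambda, i - 1}$. Here
and below, an integer index which follows $\lambda$ is read modulo
$r_\lambda$. The set $\bbX_0 := \{ \lambda : r_\lambda > 1 \}$ is finite.

For integers $i < j$ let $R_\lambda (i, j)$ be the object of
$\calR_\lambda$ with composition factors $R_{\lambda, i + 1}, \ldots,
R_{\lambda, j}$, listed from the socle to the top. Every object of
$\calR_\lambda$ has this form, and it determines the pair $(i, j)$ up to
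a simultaneous shift by a multiple of $r_\lambda$. The proper non-zero
regular subobjects and quotients of $R_\lambda (i, j)$ are those in the
exact sequences
\begin{equation} \label{eq sequence}
0 \to R_\lambda (i, l) \to R_\lambda (i, j) \to R_\lambda (l, j) \to 0,
\qquad i < l < j.
\end{equation}

Put $\be_{\lambda, i} := \bdim R_{\lambda, i}$. The vector
$\bh := \be_{\lambda, 1} + \cdots + \be_{\lambda, r_\lambda}$ does not
depend on $\lambda$, has no zero coordinate, and satisfies
\begin{equation} \label{eq rank}
\langle \bdim X, \bh \rangle > 0 \text{ for } X \in \calP, \qquad
\langle \bdim X, \bh \rangle < 0 \text{ for } X \in \calQ.
\end{equation}
Each regular dimension vector $\bd$ has a unique expression
\begin{equation} \label{eq canonical}
\bd = p^\bd \, \bh + \sum_{\lambda \in \bbP^1}
\sum_{i \in [0, r_\lambda - 1]} p_{\lambda, i}^\bd \, \be_{\lambda, i}
\end{equation}
with coefficients in $\bbN$ such that $\min_i p_{\lambda, i}^\bd = 0$ for
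every $\lambda$. The Auslander--Reiten formula gives
$\langle \be_{\lambda, l}, \bd \rangle = p_{\lambda, l}^\bd -
p_{\lambda, l - 1}^\bd$, so
\begin{equation} \label{eq euler}
\langle \bdim R_\lambda (i, j), \bd \rangle = p_{\lambda, j}^\bd -
p_{\lambda, i}^\bd \qquad \text{and} \qquad
\langle \bh, \bd \rangle = 0.
\end{equation}

\section{Semi-invariants} \label{section semi}

Let $\bd$ be a dimension vector with no zero coordinate. The
representations of $\Delta$ on the spaces $\Bbbk^{\bd (x)}$ form an
affine space $\rep_\Delta (\bd)$, on which $\prod_x \GL (\bd (x))$ acts
by base change. Those which satisfy the relations form a closed
subvariety $\rep_\bDelta (\bd)$. A polynomial $f$ on $\rep_\Delta (\bd)$
is a semi-invariant of weight $\theta \in \bbZ^{\Delta_0}$ if
\[
f (g^{-1} \ast M) = \prod_{x \in \Delta_0} (\det g (x))^{\theta (x)}
\cdot f (M)
\]
for all $g$ and $M$. We regard weights as linear forms on
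$\bbZ^{\Delta_0}$. As in~\cite{B}, $\SI [\bDelta, \bd]_\theta$ denotes
the space of restrictions of these polynomials to $\rep_\bDelta (\bd)$.
In characteristic $0$ it contains all regular functions on
$\rep_\bDelta (\bd)$ which transform in the above way. Different weights
give different characters, so these spaces form a direct sum, the algebra
$\SI [\bDelta, \bd]$.

For a projective representation $P$ put
$[P] := \langle \bdim P, \bd \rangle$. A decomposition of $P$ into
summands $P (x)$ identifies $\Hom (P, M)$ with $\Bbbk^{[P]}$ for all
$M \in \rep_\bDelta (\bd)$. Having chosen such decompositions, we attach
to a map $\phi \colon P_1 \to P_0$ of projectives with $[P_1] = [P_0]$
the function
\[
|\phi| \colon M \mapsto \det \Hom (\phi, M).
\]
It is a semi-invariant of weight
$\langle \bdim P_0 - \bdim P_1, - \rangle$. It is multiplicative for
compositions and for block triangular maps with square diagonal blocks.
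If $P_1 \simeq P_0$, then $|\phi|$ is \emph{constant}. Indeed, since
there are no oriented cycles, grouping the summands by vertices makes
$\Hom (\phi, M)$ block triangular with diagonal blocks independent of
$M$. In particular, isomorphisms give non-zero constants, and the choice
of decompositions affects $|\phi|$ only by a non-zero scalar.

\begin{theorem}[{\cite[Theorem~1]{DW}}; see also \cite{DZ, SV}]
\label{theorem span}
The functions $|\phi|$ span the vector space $\SI [\bDelta, \bd]$.
\end{theorem}

The cited theorem is the statement for quivers without relations, and it
holds in every characteristic. The version above follows by restriction:
a map of projectives over $\Delta$ is a matrix of linear combinations of
paths, which may be read modulo the relations (compare~\cite{D}).

Now let $V$ be regular with $\langle \bdim V, \bd \rangle = 0$. Choose a
projective resolution $0 \to P_1 \xrightarrow{\phi} P_0 \to V \to 0$ and
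put $c^V := |\phi|$, as in~\cite{Sc, D}. This semi-invariant has weight
$\langle \bdim V, - \rangle$. It is well defined up to a non-zero scalar,
because every such resolution is the direct sum of the minimal one and an
identity map. The kernel of $\Hom (\phi, M)$ is $\Hom (V, M)$, hence
\begin{equation} \label{eq zero}
c^V (M) = 0 \quad \text{if and only if} \quad \Hom (V, M) \neq 0.
\end{equation}
If $0 \to V' \to V \to V'' \to 0$ is exact and $c^{V'}$ and $c^{V''}$ are
defined, then the horseshoe lemma gives a block triangular resolution of
$V$, so
\begin{equation} \label{eq product}
c^V \doteq c^{V'} \cdot c^{V''}.
\end{equation}

\section{Preliminary results} \label{section preliminary}

For the rest of the paper $\bd$ is a regular dimension vector with
$p := p^\bd > 0$, and $p_{\lambda, i} := p_{\lambda, i}^\bd$. Like $\bh$,
the vector $\bd$ has no zero coordinate.

Let $\calI_\lambda$ be the set of $i \in [0, r_\lambda - 1]$ for which
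there is $n > 0$ with
\[
p_{\lambda, i + n} = p_{\lambda, i} \qquad \text{and} \qquad
p_{\lambda, l} > p_{\lambda, i} \text{ whenever } i < l < i + n.
\]
This $n$ is unique and at most $r_\lambda$. We denote it by
$n_{\lambda, i}$ and put
\[
E_{\lambda, i} := R_\lambda (i, i + n_{\lambda, i}), \qquad
t_{\lambda, i} := c^{E_{\lambda, i}} \qquad (i \in \calI_\lambda),
\]
which makes sense by~\eqref{eq euler}. The set
$\calI_\lambda^0 := \{ i \in [0, r_\lambda - 1] : p_{\lambda, i} = 0 \}$
is a non-empty subset of $\calI_\lambda$. For $\lambda \notin \bbX_0$ we
have $\calI_\lambda = \calI_\lambda^0 = \{ 0 \}$ and
$E_{\lambda, 0} = R_{\lambda, 0}$.

Suppose that $i < j$ and
$p_{\lambda, i} = p_{\lambda, j} \leq p_{\lambda, l}$ for all
$l \in [i, j]$. Cutting $R_\lambda (i, j)$ by~\eqref{eq sequence} at each
$l$ where equality holds, we get from~\eqref{eq product} that
\begin{equation} \label{eq cut}
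c^{R_\lambda (i, j)} \doteq
\prod_{l \in [i, j - 1], \; p_{\lambda, l} = p_{\lambda, i}}
t_{\lambda, l}.
\end{equation}

We begin with the representations on which relations will be tested.

\begin{lemma} \label{lemma test}
Let $\mu_1, \ldots, \mu_p \in \bbP^1 \setminus \bbX_0$. There is
$M \in \rep_\bDelta (\bd)$ such that, for all $\lambda \in \bbP^1$ and
$i \in \calI_\lambda$, we have $t_{\lambda, i} (M) = 0$ if and only if
$\lambda \in \{ \mu_1, \ldots, \mu_p \}$.
\end{lemma}

\begin{proof}
For $\lambda \in \bbX_0$ and $m \geq 1$, the set
$\{ l \in \bbZ : p_{\lambda, l} \geq m \}$ is $r_\lambda$-periodic and
different from $\bbZ$. For each of its maximal intervals $[a + 1, b]$,
counted up to a shift by a multiple of $r_\lambda$, take one copy of
$R_\lambda (a, b)$. Let $W$ be the direct sum of these, over all
$\lambda$ and $m$. Then $R_{\lambda, l}$ occurs $p_{\lambda, l}$ times as
a composition factor of $W$, so $\bdim W = \bd - p \bh$.

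Suppose that $E_{\lambda, i} = R_\lambda (i, j)$ has a non-zero map to
such a summand $R_\lambda (a, b)$. The image is a quotient of the former
and a subobject of the latter, so after a shift of $(a, b)$ we have
$i \leq a < j \leq b$. Then
$p_{\lambda, a} \geq p_{\lambda, i} = p_{\lambda, j} \geq m$, contrary to
the maximality of $[a + 1, b]$. Thus $\Hom (E_{\lambda, i}, W) = 0$ for
all $\lambda$ and $i$. By~\eqref{eq zero} we may take
$M \simeq W \oplus R_{\mu_1, 0} \oplus \cdots \oplus R_{\mu_p, 0}$.
\end{proof}

\begin{lemma} \label{lemma generators}
The $t_{\lambda, i}$, for $\lambda \in \bbP^1$ and $i \in \calI_\lambda$,
generate the algebra $\SI [\bDelta, \bd]$.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem span} it suffices to factor each non-zero
$|\phi|$. Decompose $\phi$ as in Section~\ref{section quivers}. The
matrix $\Hom (\phi, M)$ is invertible for some $M$, so all its diagonal
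blocks are square, and $|\phi|$ is the product of their determinants up
to a scalar. No summand $P (x) \to 0$ occurs, as $\bd (x) \neq 0$. Hence
we may assume that $\phi \colon P_1 \to P_0$ is the minimal presentation
of an indecomposable $V$.

By~\eqref{eq canonical} there is a regular $N$ of dimension vector $\bd$
with a direct summand $H$ of dimension vector $\bh$. If $V \in \calP$,
then $\phi$ is injective, and~\eqref{eq hom} and~\eqref{eq rank} give
\[
0 = [P_0] - [P_1] = \dim_\Bbbk \Hom (V, N) \geq
\dim_\Bbbk \Hom (V, H) > 0,
\]
which is absurd. If $V \in \calQ$, then $\Hom (V, N) = 0$, so the square
matrix $\Hom (\phi, N)$ is invertible. Its cokernel contains
$\Ext^1 (V, N)$, hence $\Ext^1 (V, H) = 0$. This contradicts
$\langle \bdim V, \bh \rangle < 0$.

Therefore $V = R_\lambda (i, j)$ and $|\phi| \doteq c^V$, and
$p_{\lambda, i} = p_{\lambda, j}$ by~\eqref{eq euler}. Suppose that
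$p_{\lambda, l} < p_{\lambda, j}$ for some $i < l < j$. The quotient
$V'' := R_\lambda (l, j)$ of $V$ satisfies $\pdim V'' \leq 1$ and
$\langle \bdim V'', \bd \rangle > 0$, so it has a non-zero map to every
$M \in \rep_\bDelta (\bd)$. Then $c^V = 0$ by~\eqref{eq zero}, a
contradiction. Thus~\eqref{eq cut} applies.
\end{proof}

Let $b = (b_{\lambda, i})$ be a family of natural numbers indexed by
$\lambda \in \bbX_0$ and $i \in \calI_\lambda$. We call $b$
\emph{reduced} if for each $\lambda \in \bbX_0$ there is
$i \in \calI_\lambda^0$ with $b_{\lambda, i} = 0$.

\begin{lemma} \label{lemma weights}
If $q \in \bbN$ and $b$ is reduced, then the vector
\[
\br (q, b) := q \bh + \sum_{\lambda \in \bbX_0}
\sum_{i \in \calI_\lambda} b_{\lambda, i} \bdim E_{\lambda, i}
\]
determines $q$ and $b$.
\end{lemma}

\begin{proof}
Expanding each $E_{\lambda, i}$ into its composition factors we obtain
$\br (q, b) = q \bh + \sum m_{\lambda, l} \be_{\lambda, l}$. Let
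$i, j \in \calI_\lambda$. The factor $R_{\lambda, i + 1}$ occurs exactly
once in $E_{\lambda, i}$. If it occurs in $E_{\lambda, j}$ with
$j \neq i$, then $i$ lies, modulo $r_\lambda$, strictly between $j$ and
$j + n_{\lambda, j}$, so $p_{\lambda, j} < p_{\lambda, i}$. Hence
\[
m_{\lambda, i + 1} = b_{\lambda, i} + (\text{a fixed sum of some
$b_{\lambda, j}$ with $p_{\lambda, j} < p_{\lambda, i}$}).
\]
In particular, $m_{\lambda, i + 1} = b_{\lambda, i}$ for
$i \in \calI_\lambda^0$. As $b$ is reduced, our expansion is the unique
expression~\eqref{eq canonical} of $\br (q, b)$. So $q$ and the
$m_{\lambda, l}$ are determined, and we recover $b_{\lambda, i}$ by
induction on $p_{\lambda, i}$.
\end{proof}

\section{The Kronecker quiver} \label{section Kronecker}

Let $K_2$ be the quiver with two arrows $\alpha, \beta \colon 2 \to 1$.
For $z = (\zeta, \xi) \in \Bbbk^2 \setminus \{ 0 \}$ let $N_z$ be the
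representation of dimension vector $(1, 1)$ in which $\alpha$ and $\beta$
act by $\zeta$ and $\xi$. It has the projective resolution
\begin{equation} \label{eq Kronecker}
0 \to P (1) \xrightarrow{\xi \alpha - \zeta \beta} P (2) \to N_z \to 0.
\end{equation}

Choose $o_\lambda \in \calI_\lambda^0$ for every $\lambda$ and put
$V_\lambda := R_\lambda (o_\lambda, o_\lambda + r_\lambda)$. Consider the
representations $M$ with
$\Hom (R_{\lambda, i}, M) = 0 = \Ext^1 (R_{\lambda, i}, M)$ for all
$\lambda$ and all $i \not\equiv o_\lambda + 1 \pmod{r_\lambda}$.
By~\cite[Proposition~4.2]{LP} they form the image of an exact, fully
faithful, $\Bbbk$-linear functor $F \colon \rep K_2 \to \rep \bDelta$,
which matches the simple regular representations of $K_2$ with the
$V_\lambda$. As in~\cite{B}, the tubes are labelled so that
\[
F (N_z) \simeq V_\lambda \qquad \text{for } \lambda = (\zeta : \xi).
\]
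We use $F$ only to obtain the following sequences. (On the weighted
projective line they come from the pencil of maps from a line bundle to
its twist by the canonical element.)

\begin{lemma} \label{lemma pencil}
There are representations $L'$ and $L$ of projective dimension at most
$1$, with $\langle \bdim L', \bd \rangle = p = \langle \bdim L, \bd
\rangle$, and maps $a_z \colon L' \to L$, linear in $z = (\zeta, \xi)$,
such that for $z \neq 0$ there is an exact sequence
\[
0 \to L' \xrightarrow{a_z} L \to V_{(\zeta : \xi)} \to 0.
\]
\end{lemma}

\begin{proof}
Apply $F$ to~\eqref{eq Kronecker}. The representations $L' := F (P (1))$
and $L := F (P (2))$ are indecomposable and have non-zero maps to every
tube, so they lie in $\calP$. By~\eqref{eq hom}, the numbers
$\langle \bdim L, \be_{\lambda, i} \rangle$, $i \in [0, r_\lambda - 1]$,
are non-negative with sum $\dim_\Bbbk \Hom (L, V_\lambda) = 1$. The
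non-zero one is at $i = o_\lambda$, because $L$ maps onto the top
$R_{\lambda, o_\lambda}$ of $V_\lambda$. Thus
$\langle \bdim L, \bd \rangle = p + \sum_\lambda p_{\lambda, o_\lambda} =
p$. The same holds for $L'$, since $\langle \bh, \bd \rangle = 0$.
\end{proof}

\begin{proposition} \label{proposition form}
There are $f_0, \ldots, f_p \in \SI [\bDelta, \bd]_{\langle \bh, -
\rangle}$ such that
\[
\sum_{j \in [0, p]} \xi^j \zeta^{p - j} f_j \doteq
\prod_{i \in \calI_\lambda^0} t_{\lambda, i}
\qquad \text{for all } \lambda = (\zeta : \xi) \in \bbP^1.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq cut}, the right hand side is $c^{V_\lambda}$ up to a
non-zero scalar. Take minimal projective resolutions
$u \colon P_1 \to P_0$ of $L$ and $u' \colon P_1' \to P_0'$ of $L'$, so
that $[P_0] - [P_1] = p = [P_0'] - [P_1']$. Lift $a_z$, linearly in $z$,
to maps $v_z \colon P_0' \to P_0$ and $w_z \colon P_1' \to P_1$ with
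$u w_z = v_z u'$.

Fix $z = (\zeta, \xi) \neq 0$ and put $\lambda := (\zeta : \xi)$. The
mapping cone
\[
0 \to P_1' \xrightarrow{\iota_z = \left[
\begin{smallmatrix} w_z \\ -u' \end{smallmatrix} \right]}
P_1 \oplus P_0' \xrightarrow{[\, u \;\; v_z \,]} P_0 \to V_\lambda \to 0
\]
is exact, and $\iota_z$ splits because $\pdim V_\lambda \leq 1$. Extend
$\iota_z$ to an isomorphism
$\kappa_z \colon P_1' \oplus C_z \to P_1 \oplus P_0'$. The map
$\phi_z \colon C_z \to P_0$ induced by $[\, u \;\; v_z \,]$ is a
projective resolution of $V_\lambda$, and $|\kappa_z|$ is a non-zero
constant. Hence $c_z := |\phi_z| / |\kappa_z| \doteq c^{V_\lambda}$. For
\emph{every} map $\rho \colon P_1 \to P_1'$ we have
\[
\begin{bmatrix} \rho & 0 \\ u & v_z \end{bmatrix} \circ \kappa_z =
\begin{bmatrix} \rho w_z & * \\ 0 & \phi_z \end{bmatrix},
\]
and taking determinants gives
\begin{equation} \label{eq Cayley}
\begin{vmatrix} \rho & 0 \\ u & v_z \end{vmatrix} =
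|\rho w_z| \cdot c_z.
\end{equation}
Moreover, some $\rho$ makes $\rho w_z$ invertible. Indeed, a retraction
$[\, \rho \;\; \rho' \,]$ of $\iota_z$ gives
$\rho w_z = \Id + \rho' u'$, and $\rho' u'$ is nilpotent since the image
of $u'$ lies in the radical of $P_0'$.

Now fix $M \in \rep_\bDelta (\bd)$ and let $z$ vary. For a fixed $\rho$,
the left hand side of~\eqref{eq Cayley} at $M$ is a form in $z$ of degree
$[P_0']$, because $[P_0']$ rows of the matrix are linear in $z$ and the
others do not depend on $z$. Likewise $|\rho w_z|$ is a form of degree
$[P_1']$. We have just seen that, as $\rho$ varies, the open sets
$\{ z : |\rho w_z| \neq 0 \}$ cover $\Bbbk^2 \setminus \{ 0 \}$. So
$z \mapsto c_z (M)$ is a regular function on
$\Bbbk^2 \setminus \{ 0 \}$, homogeneous of degree
$[P_0'] - [P_1'] = p$. Such a function is a binary form of degree $p$,
say
\[
c_z (M) = \sum_{j \in [0, p]} \xi^j \zeta^{p - j} f_j (M).
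\]
Interpolation at $p + 1$ points of $\bbP^1$ expresses each function $f_j$
as a linear combination of the $c_z$. Hence $f_j$ is a semi-invariant of
weight $\langle \bh, - \rangle$.
\end{proof}

\section{The main result} \label{section result}

Let $\calA$ be the polynomial algebra on $S_0, \ldots, S_p$ and on
$T_{\lambda, i}$, where $\lambda \in \bbX_0$ and $i \in \calI_\lambda$.
For $\lambda \in \bbX_0$ choose homogeneous coordinates
$\lambda = (\zeta_\lambda : \xi_\lambda)$ and put
\[
\ell_\lambda := \sum_{j \in [0, p]} \xi_\lambda^j \zeta_\lambda^{p - j}
S_j, \qquad
\Pi_\lambda := \prod_{i \in \calI_\lambda^0} T_{\lambda, i}.
\]
Let $\calJ$ be the ideal generated by the $\ell_\lambda - \Pi_\lambda$,
$\lambda \in \bbX_0$. Define a homomorphism
$\Psi \colon \calA \to \SI [\bDelta, \bd]$ by $\Psi (S_j) := f_j$ and
$\Psi (T_{\lambda, i}) := t_{\lambda, i}$. By
Proposition~\ref{proposition form} we may rescale the
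$t_{\lambda, o_\lambda}$, $\lambda \in \bbX_0$, so that
$\calJ \subseteq \Ker \Psi$, and we do so.

\begin{proposition} \label{proposition kernel}
The homomorphism $\Psi$ is onto and $\Ker \Psi = \calJ$.
\end{proposition}

\begin{proof}
For $\lambda \notin \bbX_0$, Proposition~\ref{proposition form} shows
that $t_{\lambda, 0}$ is a linear combination of the $f_j$. So $\Psi$ is
onto by Lemma~\ref{lemma generators}.

Let $G \in \Ker \Psi$. Replacing $\Pi_\lambda$ by $\ell_\lambda$ as long
as possible, we find that
\[
G \equiv \sum_{q, b} T^b \cdot G_{q, b} (S_0, \ldots, S_p)
\pmod{\calJ},
\]
where each $b$ is reduced, $T^b := \prod T_{\lambda, i}^{b_{\lambda,
i}}$, and $G_{q, b}$ is homogeneous of degree $q$. The image of the
summand indexed by $(q, b)$ has weight $\langle \br (q, b), - \rangle$.
These weights are pairwise different by Lemma~\ref{lemma weights}, hence
\begin{equation} \label{eq relation}
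\Psi (T^b) \cdot G_{q, b} (f_0, \ldots, f_p) = 0
\qquad \text{for all $q$ and $b$.}
\end{equation}

Take any binary form $\sum_j \xi^j \zeta^{p - j} y_j$ with exactly $p$
distinct zeros $\mu_1, \ldots, \mu_p$ in $\bbP^1$, none of them in
$\bbX_0$, and let $M$ be given by Lemma~\ref{lemma test}. By
Proposition~\ref{proposition form}, the form
$\sum_j \xi^j \zeta^{p - j} f_j (M)$ has the same zeros. Therefore
$(f_0 (M), \ldots, f_p (M))$ is a non-zero multiple of
$(y_0, \ldots, y_p)$. As $\Psi (T^b)$ does not vanish at $M$,
\eqref{eq relation} gives $G_{q, b} (y_0, \ldots, y_p) = 0$. The vectors
$(y_0, \ldots, y_p)$ in question form a dense subset of $\Bbbk^{p + 1}$.
Thus all $G_{q, b}$ are zero and $G \in \calJ$.
\end{proof}

We arrive at the main theorem of~\cite{B}.

\begin{theorem} \label{theorem main}
Let $\bDelta$ be a concealed-canonical bound quiver with a sincere
separating exact subcategory $\calR$, and let $\bd$ be the dimension
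vector of an object of $\add \calR$, with $p := p^\bd > 0$. Then
\[
\SI [\bDelta, \bd] \simeq \calA \Big/ \Bigl( \sum_{j \in [0, p]}
\xi_\lambda^j \zeta_\lambda^{p - j} S_j - \prod_{i \in \calI_\lambda^0}
T_{\lambda, i} : \lambda \in \bbX_0 \Bigr).
\]
Let $i (\bd)$ be the number of $\lambda \in \bbX_0$ with
$|\calI_\lambda^0| > 1$. The algebra $\SI [\bDelta, \bd]$ is a complete
intersection defined by $\max (0, i (\bd) - p - 1)$ equations, and it is
a polynomial algebra exactly when $i (\bd) \leq p + 1$.
\end{theorem}

\begin{proof}
The isomorphism is Proposition~\ref{proposition kernel}. Let $\bbY$ be
the set of $\lambda \in \bbX_0$ with $|\calI_\lambda^0| > 1$, and choose
$\bbY' \subseteq \bbY$ with $\min (i (\bd), p + 1)$ elements. For
$\lambda \in \bbX_0 \setminus \bbY$ the monomial $\Pi_\lambda$ is a
variable, which its relation eliminates. The forms $\ell_\lambda$,
$\lambda \in \bbY'$, are linearly independent by Vandermonde's formula.
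After a linear change of $S_0, \ldots, S_p$ they become variables, and
their relations eliminate them as well. If $i (\bd) \leq p + 1$, no
relation is left and we get a polynomial algebra.

Otherwise we are left with a polynomial algebra in some of the
$T_{\lambda, i}$ and with $i (\bd) - p - 1$ relations of the form
\[
\Pi_\mu - \sum_{\lambda \in \bbY'} \gamma_{\mu, \lambda} \Pi_\lambda
\qquad (\mu \in \bbY \setminus \bbY'),
\]
where $\gamma_{\mu, \lambda} \in \Bbbk$. The relation indexed by $\mu$
has leading coefficient $1$ as a polynomial in the variables
$T_{\mu, i}$, and these occur in no other relation. So the relations form
a regular sequence. They have no terms of degree less than $2$, hence the
origin is a singular point and the quotient is not a polynomial algebra.
\end{proof}

\begin{remark}
In the arXiv version of~\cite{B}, the definition of $i (\bd)$ has
$\calI_\lambda$ in place of $\calI_\lambda^0$. This must be a misprint,
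as the presentation itself shows. Take a Euclidean quiver of type
$\widetilde{\mathbb{D}}_5$, whose exceptional tubes have ranks $2$, $2$
and $3$, and let $\bd := \bh + \be_{\lambda, 1} + \be_{\lambda, 2}$,
where $r_\lambda = 3$. Then $\calI_\lambda = \{ 0, 1 \}$ and
$\calI_\lambda^0 = \{ 0 \}$. All three exceptional tubes $\calR_\mu$ have
$|\calI_\mu| > 1$, and $3 > p + 1$, yet the presentation gives a
polynomial algebra in five variables.
\end{remark}

\end{document}
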